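\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{mydef}{Definition}
\newtheorem*{VMV}{Vinogradov's mean value theorem}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\vol}{\operatorname{vol}}

\begin{document}

\title[The size of the error term for Heisenberg balls]{The size of the error term in the lattice point counting problem for Heisenberg balls of dimension $3$ and $5$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gath conjectured that the error term for the number of integer points in a $5$-dimensional Cygan-Kor\'anyi ball of radius $x$ is $O(x^{3+\epsilon})$. We prove that this conjecture implies the conjectured bound in the Dirichlet divisor problem. Unconditionally, we show that the error term takes values of both signs as large as $x^{3}\exp\big((2+o(1))\sqrt{\log x}/\log\log x\big)$. In dimension $3$ we lower the bound $x^{2}\log x$ of Garg, Nevo and Taylor to $x^{2}(\log x)^{2/3}$. This bound also holds for Riemannian and Carnot-Carath\'eodory balls, for every lattice and every centre, and the exponent $2$ is always sharp.
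\end{abstract}
\maketitle
\tableofcontents

\section{Introduction, notation and statement of results}

\subsection{Introduction}
Identify the $q$-th Heisenberg group $\HH_q$ with $\R^{2q}\times\R$. The Cygan-Kor\'anyi ball of radius $x$ is
\[
\mathcal B_x=\{(z,w):|z|^4+w^2\le x^4\}.
\]

\begin{mydef}
For $q\ge1$ and $x>0$, put
\[
\E_q(x)=\big|\Z^{2q+1}\cap\mathcal B_x\big|-\vol(\mathcal B_1)x^{2q+2},
\]
and let $\kappa_q$ be the supremum of all $\alpha$ for which $\E_q(x)\ll x^{2q+2-\alpha}$.
\end{mydef}

\noindent
The study of $\E_q$ began with Garg, Nevo and Taylor \cite{GNT}, who proved
\[
\E_1(x)\ll x^2\log x,\qquad \E_2(x)\ll x^4(\log x)^{2/3},\qquad \E_q(x)\ll x^{2q}\quad(q\ge3).
\]
For $q=1$, Gath showed that $\kappa_1=2$ \cite{G1}, and that $\E_1(x)/x^2$ has a limiting distribution and moments of all orders \cite{G3}. For $q\ge3$ he proved $8/3\le\kappa_q\le3$, a mean square estimate of order $x^{2q-1}$, and
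\[
\E_q(x)=\Omega\big(x^{2q-1}(\log x)^{1/4}(\log\log x)^{1/8}\big),
\]
see \cite{G2}. Mao and Yang \cite{MY} have improved the upper bound on $\E_q$ for $q\ge4$. The main open question is Gath's conjecture \cite{G2,G3} that $\kappa_q=3$ for all $q\ge2$.

The case $q=2$ is the least understood. The account in \cite{MY} records Mao's bound $\E_2(x)\ll x^4$, and notes that no lower bound supporting the conjecture is available. It also suggests that the conjecture should be about as hard as the classical lattice point problems. Our first theorem makes this precise for $q=2$. Our second supplies a lower bound, which exceeds $x^3$ by more than any power of $\log x$. The third improves the upper bound for $q=1$, and determines the exponent of the error term for the geodesic balls of $\HH_1$. All three come from analysing the lattice points near the equator $w=0$.

\subsection{Statement of the main results}
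Let $\Delta(x)=\sum_{ab\le x}1-x\log x-(2\gamma-1)x$ be the error term in the Dirichlet divisor problem.

\begin{thm}
Let $0<\theta<1/4$, and suppose that $\E_2(x)\ll x^{3+2\theta}$. Then for every $\epsilon>0$
\begin{equation}\label{eq:sqrt}
\sum_{d\le D}e\Big(\frac yd\Big)\ll_\epsilon D^{1/2}y^{\theta+\epsilon}\qquad(1\le D\le y^{1/2}),
\end{equation}
and
\begin{equation}\label{eq:div}
\Delta(x)\ll_\epsilon x^{\frac{1+6\theta}{4+4\theta}+\epsilon}.
\end{equation}
In particular, if $\kappa_2=3$ then $\Delta(x)\ll_\epsilon x^{1/4+\epsilon}$.
\end{thm}

\noindent
\textbf{Remark.} By \eqref{eq:sqrt}, Gath's conjecture contains the exponent pair conjecture for the phase $y/d$, in the range $D\le y^{1/2}$. We do not decide Gath's conjecture, and we prove no converse. The argument is special to $q=2$.

\begin{thm}
Let $\epsilon>0$. For every sufficiently large $X$ there are $x_+,x_-\in[X,2X]$ such that
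\begin{equation}\label{eq:omega}
\pm\E_2(x_\pm)\ge X^3\exp\bigg((2-\epsilon)\frac{\sqrt{\log X}}{\log\log X}\bigg).
\end{equation}
In particular $\kappa_2\le3$, and the estimate $\E_2(x)\ll x^3(\log x)^A$ is false for every $A$.
\end{thm}

\noindent
\textbf{Remark.} The large values occur when $x^2$ lies near a multiple, or an odd multiple of half, of a product of many small primes. Averaging an error term along such progressions is an old idea. See Erd\H os and Shapiro \cite{ES}, P\'etermann \cite{Pe} for sums of divisor functions, and Chamizo and Pastor \cite{CP} for a gain of the same shape for lattice points under a parabola.

\medskip
For the third theorem we use the group law
\[
(z,t)(z',t')=\big(z+z',\,t+t'+\tfrac12z\wedge z'\big)
\]
on $\HH_1$, so that $w=4t$. The integer points then form the lattice $\Gamma_0=\Z^2\times\frac14\Z$, and the Cygan-Kor\'anyi norm is $(|z|^4+16t^2)^{1/4}$. Given a left-invariant distance $\mathsf d$ with closed balls $B_R$ about the identity, a lattice $\Gamma$, and $g,g'\in\HH_1$, put
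\[
\E_{\mathsf d}(R)=\big|\{\gamma\in\Gamma:\mathsf d(g,\gamma g')\le R\}\big|-\frac{\vol(B_R)}{\vol(\Gamma\backslash\HH_1)}.
\]

\begin{thm}
Let $\mathsf d$ be the Cygan-Kor\'anyi distance, or the distance of a left-invariant Riemannian or sub-Riemannian metric on $\HH_1$. For every lattice $\Gamma$ we have, uniformly in $g$ and $g'$,
\begin{equation}\label{eq:upper}
\E_{\mathsf d}(R)\ll R^2(\log R)^{2/3}\qquad(R\ge2).
\end{equation}
For every $g$ and $g'$ we have $\E_{\mathsf d}(R)=\Omega(R^2)$. In particular, $\E_1(x)\ll x^2(\log x)^{2/3}$.
\end{thm}

\noindent
\textbf{Remark.} For geodesic balls the leading term goes back to Pansu \cite{Pa}, and a packing argument gives the error $O(R^3)$. Word metrics and their polygonal limits are a different problem, for which see \cite{DM}. The exponent $2/3$ comes from Vinogradov's method, as it does in Walfisz's work on the four-dimensional ball \cite{Wa}. We do not claim that it is optimal.

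\medskip\noindent
\textbf{Notation and conventions.} We write $e(t)=\exp(2\pi it)$ and $\psi(t)=t-\lfloor t\rfloor-1/2$. The number of representations of $m$ as a sum of four squares is $r_4(m)$. In dimension $5$ we put
\[
E(y)=\E_2(\sqrt y),\qquad \rho=\rho(z,w)=(|z|^4+w^2)^{1/2}.
\]
A quantity is \emph{negligible} if it is $O(y^{-A})$ for every $A$, where $y$ is the large parameter in use.

We use the following standard consequence of Poisson summation and integration by parts. Let $a$ be supported in an interval of length $O(N)$, with $a^{(j)}\ll_j N^{-j}$ for $j\ge0$. Let $f$ be real, with $|f'|\le1/2$ and $f^{(j)}\ll_j FN^{-j}$ for $j\ge1$ on the support of $a$, where $1\le F\ll N$. Then
\begin{equation}\label{eq:poisson}
\sum_n a(n)e(f(n))=\int a(u)e(f(u))\,du+O_A(N^{-A}).
\end{equation}
If also $|f'|\gg F/N$, the integral is $O_A(NF^{-A})$.

\section{Sums of four squares in short intervals}

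\noindent
Throughout this section we assume the hypothesis of Theorem 1, in the form
\begin{equation}\label{eq:hyp}
E(y)\ll(1+y)^{3/2+\theta}.
\end{equation}
Our aim is a smoothed version of \eqref{eq:sqrt}.

\begin{prop}
Let $\varpi\in C_c^\infty((0,\infty))$ and $\delta>0$. For large $y$ and $y^\delta\le D\le y^{2/3}$,
\begin{equation}\label{eq:smooth}
\sum_d\varpi\Big(\frac dD\Big)e\Big(\frac yd\Big)\ll D^{1/2}y^\theta.
\end{equation}
\end{prop}

\noindent
The proof consists of two inversions. An Abel inversion removes the variable $w$, and a M\"obius inversion then separates the frequencies $1/d$ from the frequencies $h/d$.

\subsection{Removing the central variable}

\begin{lemma}
Let $\delta>0$ and $y^\delta\le H\le y/2$. Let $g$ be smooth and supported in $[y-H,y+H]$, with $g^{(j)}\ll_jH^{-j}$ for $j\ge0$. Then
\begin{equation}\label{eq:short}
\sum_m\frac{r_4(m)}{m}g(m)=\pi^2\int g(u)\,du+O\big(y^\theta H^{-1/2}\big).
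\end{equation}
\end{lemma}

\begin{proof}
Put $B=yH$ and $G(u)=g(\sqrt u)/\sqrt u$. Then $G$ is supported in $|u-y^2|\le3B$, and $G^{(j)}\ll y^{-1}B^{-j}$. For $u\ge0$ define
\[
v(u)=-\frac1\pi\int_0^\infty G'(u+s)s^{-1/2}\,ds.
\]
Since $\int_0^s(t(s-t))^{-1/2}dt=\pi$, we have
\begin{equation}\label{eq:abel}
\int_{\R}v(m^2+w^2)\,dw=\int_0^\infty v(m^2+t)t^{-1/2}dt=-\int_0^\infty G'(m^2+s)\,ds=G(m^2).
\end{equation}
The function $v$ vanishes for $u\ge4y^2$, and
\begin{equation}\label{eq:vbound}
v^{(j)}(u)\ll_j y^{-1}B^{-1/2-j}\Big(1+\frac{|u-y^2|}{B}\Big)^{-3/2-j}.
\end{equation}
For $|u-y^2|\le6B$ this is the trivial estimate. For smaller $u$ it follows on integrating by parts $j+1$ times.

By Stieltjes integration, \eqref{eq:hyp} and \eqref{eq:vbound},
\begin{equation}\label{eq:stieltjes}
\sum_{\Z^5}v(\rho^2)-\int_{\R^5}v(\rho^2)=-\int_0^\infty v'(u)E(\sqrt u)\,du\ll y^{-1}B^{-1/2}y^{3/2+\theta}=y^\theta H^{-1/2}.
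\end{equation}
By \eqref{eq:abel}, the integral over $\R^5$ equals $\pi^2\int mG(m^2)\,dm=\pi^2\int g$.

For fixed $m$, the function $w\mapsto v(m^2+w^2)$ is supported in $|w|\le2y$, and its $j$-th derivative is $O_j(H^{-j})$ by \eqref{eq:vbound}. As $H\ge y^\delta$, Poisson summation replaces its sum over $w\in\Z$ by its integral, with negligible error. So the sum in \eqref{eq:stieltjes} is $\sum_m r_4(m)G(m^2)$ up to a negligible error, and \eqref{eq:short} follows.
\end{proof}

\subsection{Proof of Proposition 1}

\begin{proof}(Proposition 1).
Put $W(\lambda)=\lambda^{-2}\varpi(1/\lambda)$ for $\lambda>0$, and $W(\lambda)=0$ otherwise. Let $K(t)=\int W(\lambda)e(\lambda t)\,d\lambda$. This is a Schwartz function with $\int K=0$. Define
\[
\Sigma(Y,H)=\frac1H\sum_{m\ge1}\frac{r_4(m)}{8m}K\Big(\frac{Y-m}{H}\Big).
\]
Fix $\eta>0$ and suppose that $Y^\eta\le H\le Y^{1-\eta}$. Using a smooth partition of unity, split $K$ into pieces supported in $[i-1,i+1]$, $i\in\Z$. These decay rapidly in $i$, with all their derivatives. We apply Lemma 1 to the pieces with $|i|\le Y/(4H)$; the others are negligible. Since $\int K=0$, the main terms cancel up to a negligible error, and
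\begin{equation}\label{eq:Sigma}
\Sigma(Y,H)\ll Y^\theta H^{-3/2}.
\end{equation}
With a suitable $\eta=\eta(\delta)$, this applies to $(Y,H)=(4ny,4nD)$ for all integers $1\le n\le y$.

We now compute $\Sigma(4ny,4nD)$ in a second way. Jacobi's four square theorem can be written as
\[
\frac{r_4(m)}{8m}=\sum_{dl=m}\frac1d-\sum_{4dl=m}\frac1d.
\]
Let $\omega$ be smooth on $[0,\infty)$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. We have $Y\le4y^2$ and $Y/H\ge y^{1/3}$. Hence, with negligible error, we may insert the factor $\omega(d/y^3)$ and then let $l$ run over all of $\Z$. For $c\ge1$, Poisson summation gives
\[
\frac1H\sum_{l\in\Z}K\Big(\frac{Y-cl}{H}\Big)=\frac1c\sum_{h\ge1}W\Big(\frac{hH}{c}\Big)e\Big(\frac{hY}{c}\Big).
\]
We use this with $c=d$ and $c=4d$. Let $b(h)=-3$ if $4\mid h$ and $b(h)=1$ otherwise, and put
\[
T(j)=\sum_{d\ge1}\frac{\omega(d/y^3)}{d^2}W\Big(\frac{jD}{d}\Big)e\Big(\frac{jy}{d}\Big).
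\]
We obtain
\begin{equation}\label{eq:dual}
-4\,\Sigma(4ny,4nD)=\sum_{h\ge1}b(h)T(nh)+O_A(y^{-A}).
\end{equation}

We have $T(j)=0$ unless $j\ll y^3$. If $j>y$, then $T(j)$ is negligible by \eqref{eq:poisson} with $N=jD$ and $F=y/D\ge y^{1/3}$, because the derivative of the phase has size $F/N<D^{-2}$. So the sum in \eqref{eq:dual} may be restricted to $nh\le y$.

Let $b^*$ be the Dirichlet inverse of $b$. Its Dirichlet series is $\zeta(s)^{-1}(1-4^{1-s})^{-1}$, which converges absolutely for $\Re s>1$. Multiply \eqref{eq:dual} by $b^*(n)$ and sum over $n\le y$. By \eqref{eq:Sigma},
\[
T(1)=-4\sum_{n\le y}b^*(n)\Sigma(4ny,4nD)+O_A(y^{-A})\ll \frac{y^\theta}{D^{3/2}}\sum_{n\ge1}\frac{|b^*(n)|}{n^{3/2-\theta}}\ll \frac{y^\theta}{D^{3/2}}.
\]
The sum in \eqref{eq:smooth} equals $D^2T(1)$, so the proposition follows.
\end{proof}

\section{Rational frequencies}

\noindent
From now on we make no unproved assumption. In this section we compute the correlation of $E(y)$ with $e(hy/d)$. Fix a non-zero function $W\in C_c^\infty((1,2))$ with $W\ge0$, and put
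\[
I(\lambda)=\int E(y)W\Big(\frac yY\Big)e(\lambda y)\,dy,\qquad \mathcal M=\int y^{3/2}W\Big(\frac yY\Big)dy.
\]

\begin{prop}
Let $\delta>0$. Let $d\le Y^{1/2-\delta}$ be odd, and let $1\le h<d/2$ with $(h,d)=1$. Then
\begin{equation}\label{eq:I}
I\Big(\frac hd\Big)=\frac\pi2\,e\Big(\frac38\Big)\frac{\mathcal M}{h^{3/2}d^{1/2}}\Big(1+O_\delta(Y^{-1/2})\Big).
\end{equation}
Moreover, $I(0)$ is negligible.
\end{prop}

\begin{proof}
Put $V(u)=\int_u^\infty W(y/Y)e(\lambda y)\,dy$. By the definition of $E$,
\begin{equation}\label{eq:IV}
I(\lambda)=\sum_{\Z^5}V(\rho)-\int_{\R^5}V(\rho).
\end{equation}
The function $V$ is constant on $[0,Y]$ and vanishes on $[2Y,\infty)$. If $\lambda=0$, then $V(\rho)/Y$ is a fixed smooth, compactly supported function of $(z/\sqrt Y,w/Y)$. Poisson summation shows that $I(0)$ is negligible.

Now let $\lambda=h/d$, so that $\lambda Y\ge Y^{1/2}$. The integral in \eqref{eq:IV} equals $\vol(\mathcal B_1)\int y^3W(y/Y)e(\lambda y)\,dy$, and is negligible. Integrating by parts $J$ times gives
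\begin{equation}\label{eq:Vexp}
V(u)=-\frac{e(\lambda u)}{2\pi i\lambda}W_\lambda\Big(\frac uY\Big)+O(Y^{1-J/2}),\qquad W_\lambda=\sum_{j<J}\frac{W^{(j)}}{(-2\pi i\lambda Y)^{j}}.
\end{equation}
Only $O(Y^3)$ lattice points are involved. We take $J=10$, so that the error term contributes $O(1)$ to $I(\lambda)$. Note that $W_\lambda=W+O(Y^{-1/2})$ in every $C^n$ norm.

\emph{The sum over $w$.} Fix $z$, and write $m=|z|^2=vY$. On the support of $W_\lambda(\rho/Y)$ we have $\partial_w^j\rho\ll Y^{1-j}$ and $|\lambda\,\partial_w\rho|\le1/2$. By \eqref{eq:poisson} we may replace the sum over $w$ by an integral. Substitute $w=Ys\sqrt{2v+s^2}$, so that $\rho=m+Ys^2$. Then
\[
\int_\R W_\lambda\Big(\frac\rho Y\Big)e(\lambda\rho)\,dw=2Ye(\lambda m)\int_\R W_\lambda(v+s^2)\frac{v+s^2}{\sqrt{2v+s^2}}\,e(\lambda Ys^2)\,ds.
\]
The amplitude is smooth in $(v,s)$ for $v\ge0$, since $2v+s^2\ge1$ on its support. The phase does not depend on $v$, so stationary phase applies equally to the $v$-derivatives. The last expression is therefore
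\begin{equation}\label{eq:stat}
e\Big(\frac18\Big)\Big(\frac Y\lambda\Big)^{1/2}e(\lambda m)\,U_\lambda(v),
\end{equation}
where $U_\lambda$ vanishes for $v\ge2$, and $U_\lambda(v)=\sqrt v\,W(v)+O(Y^{-1/2})$ in every $C^n[0,\infty)$ norm.

\emph{The sum over $z$.} We split $z$ into residue classes modulo $d$ and apply Poisson summation. The function $U_\lambda(|z|^2/Y)$ is smooth at the scale $\sqrt Y\ge dY^\delta$, so the non-zero frequencies are negligible. As $d$ is odd, the fourth power of the Gauss sum $\sum_{a\bmod d}e(ha^2/d)$ is $d^2$. Hence
\begin{equation}\label{eq:zsum}
\sum_{z\in\Z^4}U_\lambda\Big(\frac{|z|^2}Y\Big)e\Big(\frac{h|z|^2}{d}\Big)=\frac{\pi^2Y^2}{d^2}\Big(\int v^{3/2}W(v)\,dv+O(Y^{-1/2})\Big).
\end{equation}
Combining \eqref{eq:Vexp}, \eqref{eq:stat} and \eqref{eq:zsum}, and using $\lambda^{-3/2}d^{-2}=h^{-3/2}d^{-1/2}$, we obtain \eqref{eq:I}.
\end{proof}

\section{Reduction to a weighted circle problem in dimension $3$}

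\noindent
For $\varepsilon>0$, let $\mathsf d_\varepsilon$ be the Riemannian distance on $\HH_1$ with length element
\[
\Big(|\dot z|^2+\varepsilon^{-2}\big(\dot t-\tfrac12z\wedge\dot z\big)^2\Big)^{1/2}.
\]
Let $\mathsf d_0$ be the Carnot-Carath\'eodory distance, for which curves must satisfy $\dot t=\frac12z\wedge\dot z$. An automorphism carries any left-invariant Riemannian or sub-Riemannian distance to some $\mathsf d_\varepsilon$ with $\varepsilon\ge0$, so it is enough to treat these.

A lattice $\Gamma$ meets the centre in $\{0\}\times\tau\Z$ for some $\tau>0$. It projects onto a lattice $\Lambda=\Z e_1+\Z e_2$ in $\R^2$, of covolume $\mathfrak a$ say, and $\vol(\Gamma\backslash\HH_1)=\tau\mathfrak a$. By the group law,
\begin{equation}\label{eq:orbit}
g^{-1}\Gamma g'=\big\{(v,\sigma(v)+\tau c):v=\alpha+ae_1+be_2,\ a,b,c\in\Z\big\},
\end{equation}
where $\alpha\in\R^2$, and $\sigma(v)$ is an affine function of $a$ for each fixed $b$. Put
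\[
\Phi(R)=\sum_{\substack{v\in\Lambda+\alpha\\|v|\le R}}\Big(1-\frac{|v|^2}{R^2}\Big)^{1/2}-\frac{2\pi R^2}{3\mathfrak a}.
\]

\begin{prop}
Let $c_{\mathsf d}=\sqrt2/4$ for the Cygan-Kor\'anyi distance, and $c_{\mathsf d}=\sqrt3/6$ for $\mathsf d=\mathsf d_\varepsilon$. Then, uniformly in $g$ and $g'$,
\begin{equation}\label{eq:reduce}
\E_{\mathsf d}(R)=\frac{2c_{\mathsf d}}{\tau}R^2\Phi(R)+o(R^2).
\end{equation}
\end{prop}

\noindent
\textbf{Remark.} For $\E_1$ this reduction is due to Gath \cite{G1,G3}. When $\Gamma=\Gamma_0$ and $g,g'$ are the identity, \eqref{eq:reduce} gives
\[
\E_{\mathsf d_\varepsilon}(R)=\sqrt{2/3}\,\E_1(R)+o(R^2).
\]
So the limiting distribution and the moments found in \cite{G3} also describe geodesic balls, after scaling by $\sqrt{2/3}$.

\subsection{The shape of the balls}

\begin{lemma}
We have $B_R=\{(z,t):|z|\le R,\ |t|\le H_R(|z|)\}$, where
\[
H_R(Rr)=R^2f(r)+C_R(r),\qquad f(r)=(1-r^2)^{1/2}k(r).
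\]
Here $k$ is real analytic on $[0,1]$ and $k(1)=c_{\mathsf d}$. The functions $C_R$ are uniformly bounded, and converge locally uniformly on $[0,1)$ to a continuous function as $R\to\infty$.
\end{lemma}

\begin{proof}
In the Cygan-Kor\'anyi case $k(r)=\frac14(1+r^2)^{1/2}$ and $C_R=0$.

For $\mathsf d_0$ we use the solution of Dido's problem \cite[Ch.~1]{Mo}. A plane curve of length at most $\ell$, with endpoints at distance $r$, encloses with its chord a signed area of size at most $A(r,\ell)=\ell^2f(r/\ell)$, and every such area occurs. Here
\[
f(r)=\frac{2\phi-\sin2\phi}{8\phi^2},\qquad\text{where }\phi=\phi(r)\in[0,\pi]\text{ solves }\frac{\sin\phi}{\phi}=r.
\]
So $C_R=0$. The function $\phi(r)$ is analytic on $[0,1)$. Both $1-r^2=\phi^2/3+\cdots$ and $f/\phi=1/6+\cdots$ are analytic functions of $\phi^2$ near $0$. Hence $k$ is analytic on $[0,1]$, and $k(1)=\sqrt3/6$.

Let $\varepsilon>0$. Consider a curve whose projection to $\R^2$ has length $\ell$, and let $s=\int(\dot t-\frac12z\wedge\dot z)$. By Minkowski's inequality its length is at least $(\ell^2+s^2/\varepsilon^2)^{1/2}$, with equality when $|\dot z|$ and $\dot t-\frac12z\wedge\dot z$ are constant. Therefore
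\[
H_R(r)=\max_{r\le\ell\le R}\Big(A(r,\ell)+\varepsilon\sqrt{R^2-\ell^2}\Big).
\]
Differentiating the formula for $A$ gives $\partial_\ell A=\ell/(2\phi(r/\ell))$. With $u=\sqrt{R^2-\ell^2}$ we find
\[
C_R(r)=\max_{0\le u\le R\sqrt{1-r^2}}\bigg(\varepsilon u-\int_{\sqrt{R^2-u^2}}^R\frac{\ell\,d\ell}{2\phi(Rr/\ell)}\bigg).
\]
The integral is at least $u^2/(4\pi)$. So $0\le C_R\le\pi\varepsilon^2$, and the maximum is attained with $u\le4\pi\varepsilon$. For such $u$ the integral tends to $u^2/(4\phi(r))$, locally uniformly in $r<1$. Thus $C_R(r)\to\varepsilon^2\phi(r)$ locally uniformly.
\end{proof}

\begin{lemma}
Let $F$ be a continuous, compactly supported function in the Sobolev space $W^{2,3/2}(\R^2)$. Then, uniformly in $\alpha$,
\[
\sum_{v\in\Lambda+\alpha}F(v/R)-\frac{R^2}{\mathfrak a}\int F\longrightarrow0\qquad(R\to\infty).
\]
\end{lemma}

\begin{proof}
Let $Q_v$ be the fundamental parallelogram centred at $v$. The functional $G\mapsto G(v)-\mathfrak a^{-1}\int_{Q_v}G$ vanishes on affine functions. By the Sobolev and Poincar\'e inequalities it is $O(\|\nabla^2G\|_{L^{3/2}(Q_v)})$. Take $G=F(\cdot/R)$, and sum over the $O(R^2)$ relevant $v$ by H\"older's inequality. The expression in the lemma is then
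\[
\ll R^{2/3}\|\nabla^2G\|_{3/2}=\|\nabla^2F\|_{3/2}.
\]
For smooth $F$ it tends to $0$ by Poisson summation. The general case follows by mollifying $F$.
\end{proof}

\subsection{Proof of Proposition 3}

\begin{proof}(Proposition 3).
Counting the points of \eqref{eq:orbit} in each vertical line gives
\begin{equation}\label{eq:fibre}
\E_{\mathsf d}(R)=\frac2\tau\bigg(\sum_vH_R(|v|)-\frac1{\mathfrak a}\int_{|z|\le R}H_R(|z|)\,dz\bigg)-\sum_\pm\sum_v\psi\Big(\frac{H_R(|v|)\pm\sigma(v)}{\tau}\Big),
\end{equation}
where $v\in\Lambda+\alpha$ and $|v|\le R$. By Lemma 2, the term $C_R$ contributes $o(R^2)$ to the first bracket. Put
\[
F(z)=(1-|z|^2)^{1/2}\big(k(|z|)-k(1)\big)
\]
in the unit disc, and $F=0$ outside it. This function is Lipschitz, and is $C^1$ away from the origin. Inside the disc its second derivatives are $O(|z|^{-1}+(1-|z|)^{-1/2})$. So Lemma 3 applies, and the bracket equals $c_{\mathsf d}R^2\Phi(R)+o(R^2)$.

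It remains to show that the sums of $\psi$ are $o(R^2)$. By Weyl's criterion, it suffices to prove for each fixed integer $h\ne0$ that
\begin{equation}\label{eq:weyl}
\sum_ve\Big(\frac h\tau\big(H_R(|v|)\pm\sigma(v)\big)\Big)=o(R^2).
\end{equation}
The function $f(|z|)$ is analytic in the punctured open unit disc. Its third derivative in the direction $e_1$ is not identically zero, because $f$ vanishes like a square root at the boundary. So this derivative vanishes only on a null set.

Let $\eta>0$. We can cover the disc, up to area $\eta$, by finitely many disjoint closed parallelograms with sides parallel to $e_1,e_2$. We choose them so that on each one the third derivative does not vanish, and $C_R$ varies by at most $\eta$ for large $R$. On each parallelogram, replace $C_R$ by a constant and sum over $a$ with $b$ fixed. The third derivative of the phase in $a$ has size $1/R$, since $\sigma$ is affine in $a$. By van der Corput's third derivative test \cite[Theorem 5.11]{Ti}, the sum over $a$ is $O_{\eta,h}(R^{5/6})$. The left side of \eqref{eq:weyl} is therefore $O_h(\eta R^2)+O_{\eta,h}(R^{11/6})$. Letting $\eta\to0$ finishes the proof.
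\end{proof}

\section{The weighted circle problem}

\noindent
We now bound $\Phi$ from above and below. Implied constants may depend on $\Lambda$, and $\Lambda^*$ denotes the dual lattice.

\begin{prop}
We have $\Phi(R)\ll(\log R)^{2/3}$, uniformly in $\alpha$. For every $\alpha$, the function $\Phi(R)$ does not tend to $0$.
\end{prop}

\subsection{An exponential sum}
Let $J_{s,k}(M)$ be the number of solutions in integers $1\le a_i\le M$ of the system $\sum_{i\le s}(a_i^j-a_{s+i}^j)=0$, $1\le j\le k$. We need the following classical estimate.

\begin{VMV}[{\cite[Ch.~VI]{Ka}}]
For $k\ge2$, $s=10k^2$ and $M\ge1$,
\[
J_{s,k}(M)\le k^{O(k^3)}M^{2s-k(k+1)/2+10^{-4}k^2}.
\]
\end{VMV}

\begin{lemma}
Let $2\le L\le R$. Let $u$ be supported in $L\le|\xi|\le4L$, with $u\ll1$ and $\nabla u\ll1/L$. Then, for some $c>0$ and uniformly in $\alpha$,
\begin{equation}\label{eq:VK}
\sum_{\xi\in\Lambda^*}u(\xi)e(R|\xi|+\alpha\cdot\xi)\ll L^2\exp\Big(-c\frac{(\log L)^3}{(\log R)^2}\Big).
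\end{equation}
\end{lemma}

\begin{proof}
We follow Vinogradov's bilinear method. The point needing care is that individual derivatives of $|\xi|$ vanish in many directions. We may assume that $L$ is large. Define $\nu\ge2$ by $RL=L^\nu$, and put
\[
M=\lfloor L^{2/5}\rfloor,\qquad k=\lceil12\nu\rceil,\qquad s=10k^2.
\]
It suffices to prove the bound $L^{2-c/\nu^2}$.

Fix a non-zero $\omega\in\Lambda^*$. Shift $\xi$ by $ab\,\omega$ and average over $1\le a,b\le M$. The sum in \eqref{eq:VK} is then
\[
\ll L^{9/5}+M^{-2}\sum_{L\le|\xi|\le4L}\Big|\sum_{a,b\le M}e\big(R|\xi+ab\,\omega|+ab\,\alpha\cdot\omega\big)\Big|.
\]
Let $p=-\xi\cdot\omega/(|\xi||\omega|)$. We discard the $O(L^{2-1/20})$ points $\xi$ with $1-p^2<L^{-1/10}$, and fix one of the others.

\emph{The Taylor coefficients.} Write $g(t)=(1-2pt+t^2)^{1/2}=\sum g_jt^j$. Then $|g_j|\le2$ by Cauchy's estimate, and $g_2=(1-p^2)/2$. The equation $(1-2pt+t^2)g'=(t-p)g$ gives
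\[
(j+1)g_{j+1}=(2j-1)p\,g_j-(j-2)g_{j-1}.
\]
Hence $|g_{j-1}|\le9\max(|g_j|,|g_{j+1}|)$ for $j\ge3$, and so $\max(|g_j|,|g_{j+1}|)\ge9^{-j}(1-p^2)$ for $j\ge2$. Write
\[
R|\xi+n\omega|+n\,\alpha\cdot\omega=\sum_jc_jn^j.
\]
For $j\ge2$ we have $c_j=R|\xi|^{1-j}|\omega|^jg_j$, so $|c_j|\le C^jL^{\nu-j}$ with a constant $C$. Of any two consecutive indices $j\ge2$, at least one satisfies
\begin{equation}\label{eq:good}
|c_j|\ge C^{-j}L^{\nu-j-1/10}.
\end{equation}
For $n\le M^2$, the terms with $j>k$ add up to $O(L^{\nu-k/6})=O(L^{-1})$. It therefore suffices to bound
\[
U=\sum_{a,b\le M}e\Big(\sum_{j=1}^kc_ja^jb^j\Big).
\]

\emph{The bilinear estimate.} Let $X_j=sM^j$ and $J=J_{s,k}(M)$. Let $N(\lambda)$ count the solutions of $\sum_{i\le s}(a_i^j-a_{s+i}^j)=\lambda_j$ for $j\le k$. It is supported on $|\lambda_j|\le X_j$, it is at most $J$, and its total mass is $M^{2s}$. By H\"older's inequality,
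\[
|U|^{2s}\le M^{2s-1}\sum_\lambda N(\lambda)\Big|\sum_{a\le M}e\Big(\sum_jc_j\lambda_ja^j\Big)\Big|.
\]
Applying H\"older's inequality again and expanding the $2s$-th power, we get
\begin{equation}\label{eq:holder}
|U|^{4s^2}\le M^{8s^2-4s}J^2\prod_{j\le k}D_j,\qquad D_j=\sum_{|\mu|\le X_j}\Big|\sum_{|l|\le X_j}e(c_jl\mu)\Big|.
\end{equation}
Trivially $D_j\le9X_j^2$. If $0<|c_j|\le1/2$, summing the geometric series gives
\[
D_j\ll X_j^2\Big(|c_j|+\frac1{X_j}+\frac1{|c_j|X_j^2}\Big)\log X_j.
\]
Suppose that $2\nu\le j\le4\nu$ and that \eqref{eq:good} holds. The bracket is then at most $C^{O(\nu)}L^{-\nu/5+1/10}$, so $D_j\le X_j^2L^{-\nu/10}$ for large $L$. There are at least $\nu/2$ such $j$. Since $k\le13\nu$, \eqref{eq:holder} and the mean value theorem give
\[
|U|^{4s^2}\le k^{O(k^3)}M^{8s^2+2\cdot10^{-4}k^2}L^{-\nu^2/20}\le k^{O(k^3)}M^{8s^2}L^{-\nu^2/30}.
\]
As $s^2\asymp k^4\asymp\nu^4$, we conclude that $U\ll M^2L^{-c/\nu^2}$.
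\end{proof}

\subsection{Proof of Proposition 4}

\begin{proof}(Proposition 4).
Let $\mathsf h_R(z)=(R^2-|z|^2)_+^{1/2}$. From the Fourier transform of a three-dimensional ball,
\begin{equation}\label{eq:FT}
\widehat{\mathsf h}_R(0)=\frac{2\pi R^3}{3},\qquad\widehat{\mathsf h}_R(\xi)=-\frac{R\cos(2\pi R|\xi|)}{2\pi|\xi|^2}+\frac{\sin(2\pi R|\xi|)}{4\pi^2|\xi|^3}.
\end{equation}
Let $\eta\ge0$ be smooth and even, supported in the unit disc, and of mass $1$. Put $\eta_R(z)=R^2\eta(Rz)$. Then
\[
\mathsf h_{R-1/R}*\eta_R\le\mathsf h_R\le\mathsf h_{R+1/R}*\eta_R.
\]
Summing over $\Lambda+\alpha$ by Poisson's formula gives
\[
|\Phi(R)|\ll1+\max_{R'=R\pm1/R}\bigg|\sum_{0\ne\xi\in\Lambda^*}\frac{\widehat\eta(\xi/R)}{|\xi|^2}e(R'|\xi|+\alpha\cdot\xi)\bigg|.
\]
Split the sum smoothly into ranges $L\le|\xi|\le4L$, with $L=2^i$. The ranges with $L<2$ or $L>R/2$ contribute $O(1)$. By Lemma 4, the others contribute
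\[
\ll\sum_{i\ge1}\exp\big(-ci^3(\log R)^{-2}\big)\ll(\log R)^{2/3}.
\]

For the second assertion, let $\lambda>0$ and let $W$ be as in \S3. The function
\[
z\mapsto\int R^{-1}\mathsf h_R(z)W(R/X)e(-\lambda R)\,dR
\]
is smooth and compactly supported. By Poisson summation and \eqref{eq:FT},
\[
\lim_{X\to\infty}\frac1X\int\Phi(R)W\Big(\frac RX\Big)e(-\lambda R)\,dR=-\frac{\int W}{4\pi\mathfrak a\lambda^2}\sum_{\substack{\xi\in\Lambda^*\\|\xi|=\lambda}}e(\alpha\cdot\xi).
\]
If $\Phi(R)\to0$, all the sums on the right vanish. Poisson summation for a Gaussian then gives $\sum_{v\in\Lambda+\alpha}\exp(-\pi t|v|^2)=1/(\mathfrak at)$ for all $t>0$. This is impossible, since as $t\to\infty$ the left side either tends to $1$ or decays exponentially.
\end{proof}

\section{Proof of the main results: Theorems 1, 2 \& 3}

\begin{proof}(Theorem 1).
We first remove the smooth weight from Proposition 1. By dyadic subdivision, it suffices to prove \eqref{eq:sqrt} for the range $D/2<d\le D$. The bound is trivial if $D\le y^{2\epsilon}$, so let $y^{2\epsilon}<D\le y^{1/2}$.

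Choose $\varpi$ equal to $1$ on $[1/2,1]$ and supported in $[1/4,2]$. Let $\chi$ be the convolution of the indicator function of $[1/D,2/D]$ with a smooth bump of mass $1$ and width $D^{-3/2}$. Then $\varpi(d/D)\chi(1/d)$ is bounded, and differs from the indicator function of $(D/2,D]$ for only $O(D^{1/2})$ integers $d$. By Fourier inversion,
\[
\sum_{D/2<d\le D}e\Big(\frac yd\Big)=\int\widehat\chi(u)\sum_d\varpi\Big(\frac dD\Big)e\Big(\frac{y+u}{d}\Big)du+O(D^{1/2}).
\]
We have $\int|\widehat\chi|\ll\log D$. The range $|u|>y/2$ is negligible, because $D^{3/2}\le y^{3/4}$. In the remaining range Proposition 1 applies, and \eqref{eq:sqrt} follows.

The hyperbola method gives $\Delta(x)=-2\sum_{d\le\sqrt x}\psi(x/d)+O(1)$. By the Erd\H os-Tur\'an inequality and \eqref{eq:sqrt}, for $1\le H\le x$ we have
\[
\Delta(x)\ll1+\frac{x^{1/2}}{H}+\sum_{h\le H}\frac1h\Big|\sum_{d\le\sqrt x}e\Big(\frac{hx}{d}\Big)\Big|\ll\frac{x^{1/2}}{H}+x^{1/4+2\epsilon}(Hx)^\theta.
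\]
The choice $H^{1+\theta}=x^{1/4-\theta}$ gives \eqref{eq:div}. If $\kappa_2=3$, then $\theta$ may be taken arbitrarily small.
\end{proof}

\begin{proof}(Theorem 2).
Let $Y=X^2$, and let $\delta>0$ be small. Let $P$ be the product of the odd primes up to $u=(1-3\delta)\log X$. By the prime number theorem, $P\le Y^{1/2-\delta}$ for large $X$, and
\begin{equation}\label{eq:S}
S:=\sum_{\substack{d\mid P\\d>1}}d^{-1/2}=\prod_{3\le p\le u}\big(1+p^{-1/2}\big)-1=\exp\Big((2+o(1))\frac{\sqrt u}{\log u}\Big).
\end{equation}
For $\varsigma=\pm1$, consider
\[
\mathcal K_\varsigma(y)=\sum_{|j|<P/2}\Big(1-\frac{2|j|}{P+1}\Big)\varsigma^je\Big(\frac{jy}{P}\Big).
\]
This is a Fej\'er kernel, translated by $P/2$ when $\varsigma=-1$. So $\mathcal K_\varsigma\ge0$. Its non-zero frequencies have size at least $Y^{-1/2}$, and hence
\begin{equation}\label{eq:mass}
\int\mathcal K_\varsigma(y)y^{3/2}W\Big(\frac yY\Big)dy=(1+o(1))\mathcal M.
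\end{equation}

For $j\ge1$, write $j/P=h/d$ in lowest terms. Since $P$ is odd, $\varsigma^j=\varsigma^h$. Put
\[
\beta_d(h)=h^{-3/2}\Big(1-\frac{2hP}{d(P+1)}\Big)
\]
if $1\le h<d/2$ and $(h,d)=1$, and put $\beta_d(h)=0$ otherwise. Proposition 2 gives
\begin{equation}\label{eq:mean}
\frac1{\mathcal M}\int E(y)\mathcal K_\varsigma(y)W\Big(\frac yY\Big)dy=-\frac{\pi}{\sqrt2}\sum_{\substack{d\mid P\\d>1}}d^{-1/2}\sum_{h}\varsigma^h\beta_d(h)+O(SY^{-1/2}).
\end{equation}
Here $d\ge3$, so $\sum_h\beta_d(h)\ge\beta_d(1)\ge1/3$. Also $\beta_d(2h)\le2^{-3/2}\beta_d(h)$, and therefore
\[
\sum_h(-1)^h\beta_d(h)=2\sum_h\beta_d(2h)-\sum_h\beta_d(h)\le-\tfrac13\big(1-2^{-1/2}\big).
\]
So for an absolute constant $c>0$ and large $X$, the quantity \eqref{eq:mean} is at most $-cS$ when $\varsigma=1$, and at least $cS$ when $\varsigma=-1$. The weights are non-negative, so by \eqref{eq:mass} there are $y_\pm\in[Y,2Y]$ with $\pm E(y_\pm)\gg SY^{3/2}$. Take $x_\pm=\sqrt{y_\pm}$. If $\delta$ is small in terms of $\epsilon$, then \eqref{eq:omega} follows from \eqref{eq:S}.
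\end{proof}

\begin{proof}(Theorem 3).
Insert the two assertions of Proposition 4 into \eqref{eq:reduce}. This gives \eqref{eq:upper} and the $\Omega$-estimate. The error term $\E_1$ is the case of the Cygan-Kor\'anyi distance with $\Gamma=\Gamma_0$ and $g,g'$ equal to the identity.
\end{proof}

\end{document}
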